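# Morita classes of separable Green functors and the Brauer group of Mackey functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchadcharam and Street showed that two Green functors are Morita equivalent exactly when their Cauchy completions are equivalent. For separable Green functors that are finitely generated and projective, we replace this criterion by a classification. We list the Morita classes for every finite group over a complete local ring with algebraically closed residue field of characteristic $p$, and for every $p$-group over $\mathbb Z$. In particular, the Brauer group of integral Mackey functors for a $p$-group is its Dade group. For an arbitrary finite group we compute the integral Brauer group up to an extension, and we find its rank.

## 1. Introduction

Let $G$ be a finite group and $R$ a commutative ring. Mackey functors for $G$ over $R$ form a symmetric monoidal category whose unit $\mathbf 1$ is the Burnside functor. *Green functors* are its monoids, not assumed commutative. Two of them are *Morita equivalent* if there is an invertible bimodule between them.

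Write $[X]$ for the Mackey functor represented by a finite $G$-set $X$. The summands of the $[X]$ form the category $\mathcal P_R$ of finitely generated projective Mackey functors.

A Green functor $A$ is *finite separable* if $A\in\mathcal P_R$ and its multiplication has a bimodule section. It is *Azumaya* if $A\otimes B$ is Morita equivalent to $\mathbf 1$ for some $B$. The Morita classes of Azumaya Green functors form the *Brauer group* $\mathrm{Br}_R(G)$.

### Previous results

Panchadcharam and Street [PS, Theorems 14.3 and 14.4] proved two results.

* An $A$-module is *Cauchy*, meaning that it has an adjoint, if and only if it is a retract of some $[X]\otimes A$.
* $A$ and $B$ are Morita equivalent if and only if their enriched categories $\mathcal QA$ and $\mathcal QB$ of Cauchy modules are equivalent.

Bouc [Bo1] had treated Morita equivalence by Morita contexts. Neither approach determines the Morita classes. The strongest results I know in that direction are these.

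* If $|G|$ is invertible in $R$, a Green functor is a family of algebras with Weyl group actions [TW]. Split semisimple algebras with a group action are classified up to Morita equivalence by subgroups and degree two cohomology classes ([Os], [GRR, Theorem 2.4]).
* The Morita self-equivalences of $\mathbf 1$ over $\mathbb Z$ form the Picard group of the Burnside ring (Angeltveit [An], Keyes–Sawdy [KS]).
* For a $p$-group, separable *commutative* algebras in compact equivariant spectra or derived Mackey functors come from finite $G$-sets (Naumann–Pol–Ramzi [NPR]). Richter [Ri] studies separability for Tambara functors.

Coşkun's Mackey–Dade group [Co] is a different invariant: it is the sum of the Dade groups of all the Weyl groups of a $p$-group. I know of no earlier classification of noncommutative separable Green functors, or computation of $\mathrm{Br}_R(G)$, when $|G|$ is not invertible.

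### Notation

Put $W_H=N_G(H)/H$. An index $(H)$ runs over conjugacy classes of subgroups. A subgroup $J$ is *$p$-perfect* if $J=O^p(J)$. The *Brauer quotient* of a Mackey functor $M$ at $H$ is the $RW_H$-module
$$\Phi^HM=M(G/H)\Big/\sum_{K<H}\operatorname{tr}_K^HM(G/K).$$

Let $k$ be a field of characteristic $p$ and $W$ a finite group with Sylow $p$-subgroup $S$. Write $\mathrm{perm}_k(W)$ for the category of summands of finite-dimensional permutation modules, and $V(Q)$ for the usual Brauer quotient of a module at a $p$-subgroup $Q$ [Th, §27].

A $kS$-module $V$ is a *capped endo-permutation module* if $\operatorname{End}_kV$ is a permutation module and $(\operatorname{End}_kV)(S)\ne0$. The *Dade group* $D_k(S)$ consists of these modules under $\otimes$, with $V$ and $V'$ identified when $V\otimes V'^*$ is a permutation module [Da]. Its structure was determined by Bouc [Bo3].

We write $D_k(W)\subseteq D_k(S)$ for the subgroup of *stable* classes, studied in [Ur, LM]. These are the $d$ such that $d$ and ${}^gd$ agree on $S\cap{}^gS$ for all $g\in W$.

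### New results

The first theorem is elementary and applies to all Green functors. The main results are Theorems B, C and D.

**Theorem A.** Let $A,B$ be any Green functors and $M$ an $(A,B)$-bimodule that is Cauchy on both sides. Then $M$ is invertible if and only if, for every $H$, the bimodule $\Phi^HM$ is an ordinary Morita equivalence between the rings $\Phi^HA$ and $\Phi^HB$.

**Theorem B.** Let $\mathcal O$ be a complete noetherian local ring with residue field $k$ of characteristic $p$. Consider
$$F:\mathcal P_{\mathcal O}\longrightarrow\mathcal D=\prod_{(J)\ p\text{-perfect}}\mathrm{perm}_k(W_J),\qquad FM=(k\otimes\Phi^JM)_J .$$

1. $F$ gives a bijection between finite separable Green functors and separable algebras in $\mathcal D$, both up to isomorphism and up to Morita equivalence. For each such $A$, it gives a bijection between the isomorphism classes of objects of $\mathcal QA$ and those of $FA$-modules in $\mathcal D$.
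2. Let $k$ be algebraically closed. Under direct product, the Morita classes of finite separable Green functors form the free commutative monoid on the $G$-conjugacy classes of triples $(J,K,b)$, where
$$J\trianglelefteq K\le G,\qquad J\text{ is }p\text{-perfect},\qquad b\in H^2(K/J,k^\times)\times D_k(K/J).$$
3. If $k$ is finite or algebraically closed, then
$$\mathrm{Br}_{\mathcal O}(G)\cong\prod_{(J)\ p\text{-perfect}}H^2(W_J,k^\times)\times D_k(W_J).$$

**Theorem C.** Let $P$ be a $p$-group. Finite separable Green functors $A,B$ for $P$ over $\mathbb Z$ are Morita equivalent if and only if $A(P/1)/p$ and $B(P/1)/p$ are Morita equivalent in $\mathrm{perm}_{\mathbb F_p}(P)$. The Morita classes form the free commutative monoid on the conjugacy classes of pairs $(Q,d)$ with $Q\le P$ and $d\in D_{\mathbb F_p}(Q)$. Moreover
$$\mathrm{Br}_{\mathbb Z}(P)\cong D_{\mathbb F_p}(P).$$

For general $G$ the primes interact. Let $\mathcal X$ be the set of pairs $x=(H,w)$ with $H\le G$ and $w=gH\in W_H$. With $g_p$ the $p$-part of $g$, put
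$$x_p=(H\langle g_p\rangle,\ gH\langle g_p\rangle),\qquad(\partial_pf)(x)=f(x)/f(x_p).$$
We use two kinds of conjugation-invariant functions on $\mathcal X$.

* $\Sigma$ is the group of those $s:\mathcal X\to\{\pm1\}$ such that $s(H,1)=1$ and $s(H,w)$ depends only on $(H,\langle w\rangle)$.
* $\Lambda_p$ is the group of those $\lambda:\mathcal X\to\mu_{p-1}\subset\mathbb Z_p^\times$ such that each $\lambda(H,-)$ is a homomorphism, trivial when $H$ is $p$-perfect.

Let $p$ run over the primes dividing $|G|$, and let $\mu(\mathbb Q_p)$ be the roots of unity in $\mathbb Q_p$. Define a homomorphism of finite groups
$$\partial:\Sigma\times\prod_p\Lambda_p\to\prod_p\operatorname{Map}(\mathcal X,\mu(\mathbb Q_p)),\qquad(s,(\lambda_p))\mapsto(\partial_p(s\lambda_p))_p .$$

**Theorem D.** For every finite group $G$ there is an exact sequence
$$0\to\ker\partial\to\mathrm{Br}_{\mathbb Z}(G)\to\bigoplus_p\ \bigoplus_{(J)\ p\text{-perfect}}D_{\mathbb F_p}(W_J)\xrightarrow{\ \theta\ }\operatorname{coker}\partial ,$$
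where $\theta$ is given by the character values of Lemma 5.3. The group $\mathrm{Br}_{\mathbb Z}(G)$ is finitely generated, of rank
$$\sum_p\#\{(H):H/O^p(H)\text{ is not cyclic}\}.$$
In particular it is finite if and only if all Sylow subgroups are cyclic. If every element of $G$ has prime power order, then $\theta=0$ and $\ker\partial\cong\prod_p\Lambda_p$.

Section 8 shows that both $\ker\partial$ and $\theta$ can be nonzero. I do not solve the extension problem in Theorem D in general.

## 2. Preliminaries and Theorem A

### Separable algebras

A *tensor category* here is an additive, idempotent complete, rigid symmetric monoidal category, such as $\mathcal P_R$ or $\mathrm{perm}_k(W)$. *Tensor functors* are additive and strong symmetric monoidal. We use element notation as shorthand for morphisms.

An algebra $A$ is separable if and only if there is a morphism $e=e'\otimes e'':\mathbf 1\to A\otimes A$ with
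$$e'e''=1,\qquad ae'\otimes e''=e'\otimes e''a .$$
Every module $M$ is then a retract of the free module on $M$, and $M\otimes_AN$ is the image of the idempotent $m\otimes n\mapsto me'\otimes e''n$. So the separable algebras and their bimodules form a bicategory, preserved by tensor functors, in which every bimodule has both adjoints.

Call a separable algebra $A$ *Azumaya* if the $(A\otimes A^{op},\mathbf 1)$-bimodule $A$ is invertible. This defines the Brauer group of any tensor category.

**Lemma 2.1.**

1. A jointly conservative family of tensor functors detects whether a bimodule between separable algebras is invertible, and whether a separable algebra is Azumaya.
2. For $\mathcal P_R$, these notions of Morita equivalence and Azumaya algebra agree with those of §1. For finite separable $A$, the Cauchy modules are the modules lying in $\mathcal P_R$.

*Proof.* (1) A bimodule is invertible exactly when the unit and counit of its adjunction are isomorphisms.

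(2) The statement on modules follows from [PS, Theorem 14.3] and the remarks above. Invertible bimodules are Cauchy, so the two notions of Morita equivalence agree.

Any Green functor $A$ has dual $A^{op}$ in the Morita bicategory, with evaluation given by the bimodule $A$. So $A$ is invertible in that bicategory exactly when this bimodule is invertible. In that case $A$ is Cauchy over $\mathbf 1$ and over $A\otimes A^{op}$. Thus $A$ lies in $\mathcal P_R$ and is a projective bimodule, hence separable. ∎

### Brauer quotients

The functor $\Phi^H$ preserves colimits and sends $[X]$ to $R[X^H]$. It sends a span $X\leftarrow T\to Y$ to the matrix that counts $H$-fixed points in the fibres of $T$. It is strong symmetric monoidal on representables, hence on all Mackey functors.

We have
$$\operatorname{Hom}([X],[Y])=\bigoplus_{z\in G\backslash(X\times Y)}R\otimes\mathrm{Bur}(G_z),\tag{1}$$
where $\mathrm{Bur}$ is the Burnside ring. The group $\prod_{(H)}\operatorname{Hom}_{W_H}(R[X^H],R[Y^H])$ has one coordinate for each such $z$ and each conjugacy class of subgroups of $G_z$. In these coordinates $(\Phi^H)_H$ is the sum of the mark homomorphisms of the $G_z$.

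The following facts are standard.

**Lemma 2.2.**

1. The $\Phi^H$ jointly detect epimorphisms. On $\mathcal P_R$ they jointly detect isomorphisms.
2. If $|G|\in R^\times$, they give a tensor equivalence $\mathcal P_R\simeq\prod_{(H)}\mathrm{proj}(RW_H)$.
3. Let $k$ have characteristic $p$, and let $H\trianglelefteq H'$ with $H'/H$ a $p$-group. Then $(\Phi^HM)(H'/H)\cong\Phi^{H'}M$ as tensor functors of $M\in\mathcal P_k$, equivariantly for $N_G(H)\cap N_G(H')$.

*Proof.* (1) If $M\ne0$ and $H$ is minimal with $M(G/H)\ne0$, then $\Phi^HM\neq0$. Apply this to the cokernel of a map, and then to the kernel of a split epimorphism.

(2) The mark homomorphisms are isomorphisms, and $\Phi^H[G/H]=RW_H$.

(3) Both sides send $[X]$ to $k[X^{H'}]$. They agree on spans because $|T^H|\equiv|T^{H'}|\pmod p$ for every $H'$-set $T$. ∎

**Proof of Theorem A.** Each $\Phi^H$ preserves relative tensor products, hence adjunctions and equivalences. This gives necessity.

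Conversely, let $N=\operatorname{Hom}_B(M,B)$ and $N'=\operatorname{Hom}_A(M,A)$ be the two adjoints of $M$. The structure maps
$$u:A\to M\otimes_BN=\operatorname{End}_B(M),\qquad c:N\otimes_AM\to B,\qquad c':M\otimes_BN'\to A$$
become isomorphisms under every $\Phi^H$, so they are epimorphisms. The kernel of $u$ annihilates $M$. It therefore annihilates $M\otimes_BN'$ and its quotient $A$, so it is zero. Thus $u$ is an isomorphism.

Put $T=N\otimes_AM$ and $K=\ker c$. By the triangle identities, the maps $c\otimes1,\,1\otimes c:T\otimes_BT\to T$ are both inverse to $1\otimes u\otimes1$. So they are equal, and the composite $K\otimes_BT\twoheadrightarrow K\otimes_BB=K\hookrightarrow T$ is zero. Hence $K=0$ and $c$ is an isomorphism. ∎

The last paragraph also proves the usual Morita lemma: a Cauchy $B$-module $M$ whose evaluation map to $B$ is an epimorphism is an invertible $(\operatorname{End}_BM,B)$-bimodule.

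## 3. Lifting separable algebras

Keep the notation of Theorem B, and let $I$ be the tensor ideal of morphisms killed by $F$. We use repeatedly that idempotents lift along surjections of module-finite $\mathcal O$-algebras. On objects, the next statement is the Thévenaz–Webb correspondence between projective Mackey functors and $p$-permutation modules [TW].

**Proposition 3.1.** $F$ is full, essentially surjective and conservative. The Hom groups of $\mathcal P_{\mathcal O}$ are $I$-adically complete and separated.

*Proof.* By Dress [Dr], the marks at non-conjugate $p$-perfect subgroups of a group $K$ are distinct modulo $p$. By the Chinese remainder theorem, these homomorphisms $k\otimes\mathrm{Bur}(K)\to k$ are jointly surjective. Fullness now follows from (1).

For $J\le K\le N_G(J)$, the $W_J$-set $(G/K)^J$ contains the orbit $N_G(J)/K$. So every object of $\mathcal D$ is a summand of some $F[X]$. Lifting idempotents gives essential surjectivity.

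Let $\mathfrak m$ be the maximal ideal of $\mathcal O$ and let $f\in I$ be an endomorphism. Lemma 2.2(3), applied to $O^p(H)\trianglelefteq H$, gives $\Phi^Hf\equiv0\pmod{\mathfrak m}$ for all $H$. So $1+f$ is invertible by Lemma 2.2(1). Since $F$ is full, it is therefore conservative.

This also shows that $I$ lies in the radical of the endomorphism algebra of the additive generator $\bigoplus_H[G/H]$. Hence $I^N\subseteq\mathfrak m\operatorname{Hom}\subseteq I$ for some $N$, which gives completeness. ∎

We now run the classical Hochschild obstruction argument inside $\mathcal P_{\mathcal O}$. See [Ra] for related rigidity results in homotopy theory.

**Proposition 3.2.**

1. An algebra $A\in\mathcal P_{\mathcal O}$ is separable if $FA$ is.
2. Every separable algebra in $\mathcal D$ lifts to $\mathcal P_{\mathcal O}$, uniquely up to isomorphism.
3. For separable $A$, the functor from $A$-modules in $\mathcal P_{\mathcal O}$ to $FA$-modules in $\mathcal D$ is full, essentially surjective and conservative.

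*Proof.* (1) The bimodule endomorphisms of $A\otimes A$ form $\operatorname{Hom}(\mathbf 1,A\otimes A)$, so they surject onto those of $FA\otimes FA$. Lift the idempotent that cuts out $FA$. On its image, the multiplication map to $A$ becomes an isomorphism under $F$, so it is an isomorphism.

(2) Lift the underlying object to $X$, the multiplication to $m:X\otimes X\to X$, and the separability element to $e$. For $n\geq1$ the groups
$$C^r=(I^n/I^{n+1})(X^{\otimes r},X)$$
form a complex under the Hochschild differential $\delta$, which depends only on $Fm$. Put
$$(hc)(x_1,\dots,x_{r-1})=e'\,c(e'',x_1,\dots,x_{r-1}).$$
The separability identities hold modulo $I$, and they give $h\delta+\delta h=1$ in positive degrees. So the complex is exact there.

Suppose that the associator $a(x,y,z)=(xy)z-x(yz)$ lies in $I^n$. Every multiplication satisfies
$$x\,a(y,z,w)-a(xy,z,w)+a(x,yz,w)-a(x,y,zw)+a(x,y,z)\,w=0 .$$
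So $a\equiv\delta b$ for some $b\in I^n$. The associator of $m+b$ is congruent to $a-\delta b$ modulo $I^{n+1}$, so it lies in $I^{n+1}$. Iterating and passing to the limit makes $m$ associative.

Lift the unit to an idempotent $u$ of the possibly nonunital algebra $\operatorname{Hom}(\mathbf 1,X)$. Left and right multiplication by $u$ are idempotent endomorphisms congruent to the identity modulo $I$. So they equal the identity, and $u$ is a unit.

For uniqueness, we may place two lifts on the same object $X$ with multiplications congruent modulo $I$. Suppose $f\equiv1\pmod I$ is a map between them whose defect $f(x)f(y)-f(xy)$ lies in $I^n$. The defect is a 2-cocycle, and adding $b\in I^n$ to $f$ changes it by $\delta b$ modulo $I^{n+1}$. Starting from $f=1$, successive corrections converge to an algebra isomorphism.

(3) If $f$ lifts a map of left $FA$-modules, then $x\mapsto e'f(e''x)$ is an $A$-linear lift. Every $FA$-module is a summand of some $F(A\otimes X)$, and idempotents lift. Conservativity is inherited from $F$. ∎

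**Proof of Theorem B(1).** Only the statement on Morita classes remains. An invertible $(FA,FB)$-bimodule lifts, by Proposition 3.2(3) for $A\otimes B^{op}$. The lift is invertible by Lemma 2.1. ∎

Lemma 2.1 also gives $\mathrm{Br}_{\mathcal O}(G)\cong\mathrm{Br}(\mathcal D)$.

## 4. Separable $p$-permutation algebras

In this section $k$ is finite or algebraically closed, of characteristic $p$. Then $k^\times$ is uniquely $p$-divisible, so $H^i(Q,k^\times)=0$ for every $p$-group $Q$ and $i>0$. Let $W$ be a finite group with Sylow $p$-subgroup $S$.

As $\mathrm{Br}(k)=0$, an Azumaya algebra in $\mathrm{perm}_k(W)$ is a matrix algebra $A=\operatorname{End}_kV$. The action of $W$ comes from a projective representation on $V$, with class $\alpha(A)\in H^2(W,k^\times)$. On each $p$-subgroup, this projective representation has a unique linearization.

**Lemma 4.1.** For a nonzero matrix algebra $A$ in $\mathrm{perm}_k(W)$, the following are equivalent: $A$ is Azumaya; $A$ is separable; $A(S)\neq0$.

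*Proof.* The first two are equivalent by Lemma 2.1, applied to the forgetful functor.

Identify $A\otimes A$ with $\operatorname{End}_k(A)$ by $e\mapsto(z\mapsto e'ze'')$. Separability elements correspond to the maps $z\mapsto\operatorname{trace}(az)1$ with $a\in A^W$ of trace 1. By averaging, such an $a$ exists exactly when the trace is nonzero on $A^S$.

On $A^S$ the trace factors through $A(S)$. The trace form induces a nondegenerate form on $A(S)$, because the Brauer quotient is a tensor functor. So the trace is nonzero on $A^S$ exactly when $A(S)\ne0$. ∎

For $W=S$, the next statement is essentially Puig's description of the Dade group by algebras [Th, §§28–29]. The induction construction is Urfer's [Ur].

**Proposition 4.2.** The map $A\mapsto(\alpha(A),[V|_S])$ is an isomorphism
$$\mathrm{Br}(\mathrm{perm}_k(W))\cong H^2(W,k^\times)\times D_k(W).$$

*Proof.* The module $V|_S$ is capped by Lemma 4.1. Its class is stable by uniqueness of linearizations. Both invariants are multiplicative.

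The only invertible $(\operatorname{End}V,\operatorname{End}V')$-bimodule is $V\otimes V'^*$. It admits a compatible $W$-action exactly when the two classes $\alpha$ agree. It then lies in $\mathrm{perm}_k(W)$ exactly when the Dade classes agree. So the map is well defined and injective.

Given $\alpha$, let $V=k_\alpha W\otimes_{kS}k$, where $k_\alpha W$ is the twisted group algebra. Its restriction to $S$ is monomial, hence a permutation module, and has dimension prime to $p$. So $\operatorname{End}V$ realizes $(\alpha,0)$.

Given a stable class $[U]$, let $V=\operatorname{Ind}_S^WU$. By stability,
$$V\otimes V^*\cong\bigoplus_{g\in S\backslash W/S}\operatorname{Ind}_{S\cap{}^gS}^W(U\otimes{}^gU^*)$$
is a permutation module. Since $U$ is a summand of $V|_S$, the algebra $\operatorname{End}V$ realizes $(0,[U])$. ∎

**Proof of Theorem B(2) and B(3).** Part (3) follows from §3 and Proposition 4.2.

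Let $A=\prod_{y\in Y}A_y$ be a separable algebra in $\mathrm{perm}_k(W)$ that is a product of matrix algebras over $k$. This is automatic if $k$ is algebraically closed. Then $Y$ is a $W$-set, and $A_y$ is separable, hence Azumaya, over the stabilizer of $y$. Conversely, any conjugation-compatible family of Azumaya algebras has separable product: add up a compatible family of separability elements.

An invertible bimodule between two such products amounts to a $W$-bijection of the index sets and a compatible family of invertible bimodules between the factors. We conclude:

> (∗) The Morita classes of these algebras form the free commutative monoid on the $W$-conjugacy classes of pairs $(K,b)$ with $K\le W$ and $b\in H^2(K,k^\times)\times D_k(K)$.

Apply (∗) to each $W_J$ and use part (1). ∎

We also need a form of the Dade–Puig splitting theorem. We include a proof because we use it over $\mathbb F_p$.

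**Lemma 4.3.** Let $Q$ be a normal $p$-subgroup of $W$ and $A$ an Azumaya algebra in $\mathrm{perm}_k(W)$. Then $\alpha(A(Q))=\alpha(A)$ under the inflation isomorphism $H^2(W/Q,k^\times)\cong H^2(W,k^\times)$.

*Proof.* By transitivity of Brauer quotients and induction on $|Q|$, assume that $Q$ is elementary abelian. The cohomology group has no $p$-torsion. So by restriction we may assume $W=Q\rtimes T$, where $T$ is an $\ell$-group for a prime $\ell\ne p$.

Both sides are homomorphisms on the Brauer group, so it suffices to check generators. The group $Q$ acts trivially on the algebras realizing $(\alpha,0)$ above, and the claim is clear for them.

For $Z<Q$ let $\Omega_Z$ be the augmentation ideal of $k[Q/Z]$. Dade [Da] proved that $D_k(Q)$ is the direct sum of the cyclic groups generated by the $[\Omega_Z]$. (This passes from $\bar k$ to $k$, since scalar extension is injective on Dade groups and the $\Omega_Z$ are defined over $\mathbb F_p$.) Hence $D_k(W)=D_k(Q)^T$ is generated by the modules $V=\bigotimes_Z\Omega_Z$, with $Z$ running over one $T$-orbit.

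Such a $V$ is a $kW$-module, with $T$ permuting the factors, so $\alpha(\operatorname{End}V)=0$. Each $\operatorname{End}\Omega_Z$ is the sum of $k$ and a free $k[Q/Z]$-module. So $(\operatorname{End}V)(Q)=k$, whose class is also zero. ∎

## 5. Azumaya Green functors over $\mathbb Z_p$

Put
$$\mathfrak D_p=\bigoplus_{(J)\ p\text{-perfect}}D_{\mathbb F_p}(W_J),$$
a direct factor of $\mathrm{Br}_{\mathbb Z_p}(G)$. If $A$ is Azumaya over $\mathbb Z_p$, then $\Phi^HA=\operatorname{End}(V_H)$ for a free $\mathbb Z_p$-module $V_H$. The action of $W_H$ gives a class $\alpha_H\in H^2(W_H,\mathbb Z_p^\times)$.

**Lemma 5.1.** Each $\alpha_H$ has order prime to $p$. The kernel of $\mathrm{Br}_{\mathbb Z_p}(G)\to\mathrm{Br}_{\mathbb Q_p}(G)$ is $\mathfrak D_p$.

*Proof.* Let $S$ be a Sylow $p$-subgroup of $W_H$. Then $C=\Phi^HA$ is a permutation $S$-lattice, and $C^S$ surjects onto the nonzero matrix algebra $(C/p)(S)$. Lift a primitive idempotent to an idempotent $i\in C^S$.

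The permutation lattice $iCi$ has one-dimensional Brauer quotient at $S$. Thus $(\operatorname{rank}iV_H)^2\equiv1\pmod p$. The projective action of $S$ preserves $iV_H$, and taking determinants shows that $\operatorname{rank}(iV_H)$ kills $\alpha_H|_S$. So $\alpha_H|_S=0$, which proves the first claim.

Since $H^2(W_H,1+p\mathbb Z_p)$ is a $p$-group, $\alpha_H$ vanishes exactly when its reduction modulo $p$ does. By Lemmas 2.2(3) and 4.3, $\alpha_H$ vanishes if $\alpha_{O^p(H)}$ does. Finally, $\mathbb Z_p^\times$ is a direct factor of $\mathbb Q_p^\times$. So by Lemma 2.2(2), $\mathbb Q_p\otimes A$ is Morita trivial exactly when all $\alpha_H$ vanish. ∎

A *splitting* of $A$ is an invertible $(\mathbb Q_p\otimes A,\mathbf 1)$-bimodule $U$. Identify pairs $(A,U)$ and $(A',U')$ if some Morita equivalence between $A$ and $A'$ carries $U$ to $U'$. Let $E_p$ be the monoid of classes of pairs under $\otimes$, and put
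$$L_p=\operatorname{Pic}(\mathcal P_{\mathbb Q_p})=\prod_{(H)}\operatorname{Hom}(W_H,\mu(\mathbb Q_p)).$$
By Lemma 5.1, $E_p$ maps onto $\mathfrak D_p$. The classes over zero are the $(\mathbf 1,\lambda)$ with $\lambda\in L_p$. So $E_p$ is a group, and we have an exact sequence
$$\operatorname{Pic}(\mathcal P_{\mathbb Z_p})\to L_p\to E_p\to\mathfrak D_p\to0 .$$
By Proposition 3.1, $F$ identifies the first term with $\prod_{(J)\ p\text{-perfect}}\operatorname{Hom}(W_J,\mathbb F_p^\times)$. Its image is therefore a complement to $\Lambda_p$ for odd $p$, and is trivial for $p=2$. Hence
$$\ker(E_p\to\mathfrak D_p)=\Lambda_p\quad(p\text{ odd}),\qquad\ker(E_2\to\mathfrak D_2)=L_2 .\tag{2}$$

### Characters

An object $V$ of $\mathcal P_{\mathbb Q}$ or $\mathcal P_{\mathbb Q_p}$ is determined by its *character* $\chi_V(H,w)=\operatorname{trace}(w\mid\Phi^HV)$, a function on $\mathcal X$. If $V$ comes from an object $M\in\mathcal P_{\mathbb Z_p}$, then
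$$\chi_V(x)=\chi_V(x_p).\tag{3}$$
Indeed, over an unramified extension, the eigenspaces of $w_{p'}$ on $\Phi^HM$ are permutation $\langle w_p\rangle$-lattices. On each of them, the trace of $w_p$ is the dimension of the Brauer quotient. Now apply Lemma 2.2(3).

Fix a pair $(A,U)$. For a Cauchy right $A$-module $N$, put
$$N_U=(\mathbb Q_p\otimes N)\otimes_{\mathbb Q_p\otimes A}U\in\mathcal P_{\mathbb Q_p},$$
and write $\chi^N$ for its character.

**Lemma 5.2.** Let $K\le G$ and let $\Pi$ be a finitely generated projective $\mathbb Z_pW_K$-module. There is an $N$ with $\Phi^KN_U\cong\mathbb Q_p\otimes\Pi$, and with $\Phi^HN=0$ unless $H$ is subconjugate to $K$.

*Proof.* We may assume that $\Pi$ is indecomposable. Choose a lattice $V_K\subset\Phi^KU$ stable under $\Phi^KA$ and $W_K$. Then $\Phi^KA=\operatorname{End}(V_K)$.

Let $N'=[G/K]\otimes A$. The ring homomorphism
$$\operatorname{End}_A(N')\to\operatorname{End}_{\Phi^KA}(\Phi^KN')^{W_K}\cong\operatorname{End}_{\mathbb Z_pW_K}(\mathbb Z_pW_K\otimes V_K)$$
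is identified by adjunction with the quotient map $N'(G/K)\to\Phi^KN'$. So it is surjective.

The module $\mathbb Z_pW_K\otimes V_K$ is free and nonzero, so it has $\Pi$ as a summand. Lift the corresponding idempotent and let $N\subseteq N'$ be its image. ∎

**Lemma 5.3.** There is a unique function $\varepsilon_p=\varepsilon_p(A,U):\mathcal X\to\mu(\mathbb Q_p)$ such that
$$\chi^N(x)=\varepsilon_p(x)\,\chi^N(x_p)\tag{4}$$
for all $N$ and $x$. It is conjugation invariant, defines a homomorphism on $E_p$, and satisfies $\varepsilon_p(\mathbf 1,\lambda)=\partial_p\lambda$. If $w$ is a $p$-element, then $\varepsilon_p(H,w)$ is $\pm1$ and depends only on $(H,\langle w\rangle)$.

*Proof.* Fix $x=(H,gH)$ and put $H'=H\langle g_p\rangle$. Restrict $(A,U)$ to $G_0=H\langle g\rangle$. The group $G_0/H'$ has order prime to $p$, so Lemma 5.2 applies over $G_0$ with $K=H'$ and $\Pi=\mathbb Z_p$. It gives a module $N_0$ whose character $\chi_0$ satisfies $\chi_0(x_p)=1$.

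For any $N$ over $G_0$, the internal hom $\operatorname{Hom}_A(N_0,N)$ is a finitely generated projective Mackey functor over $\mathbb Z_p$. Its rationalization is $N_U\otimes(N_0)_U^*$. So (3) gives
$$\chi^N(x)\,\overline{\chi_0(x)}=\chi^N(x_p),$$
where the bar inverts roots of unity. Taking $N=N_0$ gives $\chi_0(x)\overline{\chi_0(x)}=1$. By Kronecker's theorem, the cyclotomic integer $\chi_0(x)\in\mathbb Q_p$ is a root of unity. Thus (4) holds with
$$\varepsilon_p(x)=\chi_0(x).$$

Now apply Lemma 5.2 over $G$, with $K=H'$ and $\Pi=\operatorname{Ind}_{\langle gH'\rangle}^{W_{H'}}\mathbb Z_p$. This gives a module with $\chi^N(x_p)\ne0$, which proves uniqueness. Uniqueness gives invariance under conjugation and under equivalence of pairs. Tensoring two such modules gives multiplicativity. Taking $N=\mathbf 1$ gives the value on $(\mathbf 1,\lambda)$.

If $w$ has order $p^a$, then $\chi_0(x)\in\mathbb Q(\zeta_{p^a})\cap\mathbb Q_p=\mathbb Q$. The same $N_0$ serves for all generators of $\langle w\rangle$. Its character values at these generators are Galois conjugate, hence equal. ∎

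## 6. Proof of Theorem D

The trivial group gives $\mathrm{Br}(\mathbb Z)=0$, so assume $G\ne1$. Put $\mathbb Z'=\mathbb Z[1/|G|]$, and let $p$ run over the primes dividing $|G|$.

### Patching

The category $\mathcal P_R$ is that of finitely generated projective modules over $R\otimes\Gamma$, where the Mackey algebra $\Gamma$ is free of finite rank over $\mathbb Z$. So $\mathcal P_{\mathbb Z}$ is tensor equivalent to the category of data
$$V\in\mathcal P_{\mathbb Z'},\qquad M_p\in\mathcal P_{\mathbb Z_p},\qquad\mathbb Q_p\otimes M_p\cong\mathbb Q_p\otimes V .$$
The inverse functor takes the lattice $\{v\in V:v\in M_p\text{ for all }p\}$, which is projective because all its completions are.

Algebras and bimodules therefore patch. So does separability: it is the surjectivity of $\operatorname{Hom}_{A\text{-}A}(A,A\otimes A)\to\operatorname{Hom}_{A\text{-}A}(A,A)$, which can be tested after faithfully flat base change. Invertibility and the Azumaya property patch by Lemma 2.1.

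**Lemma 6.1.** Every Azumaya Green functor over $\mathbb Z$ becomes Morita trivial over $\mathbb Z'$.

*Proof.* Since $\mathrm{Br}(\mathbb Z)$ and $\operatorname{Pic}(\mathbb Z)$ vanish, $\Phi^HA$ is a matrix ring, and the $W_H$-action gives a class in $H^2(W_H,\{\pm1\})$. Its image in $H^2(W_H,\mathbb Z_2^\times)$ has odd order by Lemma 5.1, so the image vanishes. As $\{\pm1\}$ is a direct factor of $\mathbb Z_2^\times$, the class itself vanishes. Now use Lemma 2.2(2). ∎

Define $E$ like $E_p$, using pairs $(A,V)$ with $A$ Azumaya over $\mathbb Z$ and $V$ a splitting over $\mathbb Z'$. Put
$$L=\operatorname{Pic}(\mathcal P_{\mathbb Z'})=\prod_{(H)}\operatorname{Hom}(W_H,\{\pm1\})\subseteq\Sigma .$$
By Lemma 6.1, the sequence $L\to E\to\mathrm{Br}_{\mathbb Z}(G)\to0$ is exact. The map $E\to\prod_pE_p$ is injective, because local trivializations compatible with $V$ patch to a global one.

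The next proposition determines its image. Patching alone is not enough, because local representatives of given Morita classes need not agree rationally.

**Proposition 6.2.** A family $(A_p,U_p)_p$ comes from $E$ if and only if there is an $s\in\Sigma$ with $\varepsilon_p(A_p,U_p)=\partial_ps$ for all $p$.

*Proof. Necessity.* Suppose the family comes from $(A,V)$. By (4) with $N=A_p$, we have $\chi_V(x)=\varepsilon_p(x)\chi_V(x_p)$. Also $\chi_V(H,1)>0$. Induction on the order of $w$ shows that the rational number $\chi_V(H,w)$ is never zero. So each $\varepsilon_p$ takes rational values, which must be $\pm1$. The function $s=\operatorname{sign}\chi_V$ has the required properties.

*Sufficiency.* By Artin's induction theorem, there is an integer $m>0$ such that $ms$ is the character of a virtual object of $\mathcal P_{\mathbb Q}$. List the conjugacy classes of subgroups as $K_1,\dots,K_r$, with non-increasing orders.

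For $0\le i\le r$ we construct a virtual character $\psi_i$ of $\mathcal P_{\mathbb Q}$ and Cauchy $A_p$-modules $N_{p,i}$ such that, for all $p$:

* $\psi_i(x)=\varepsilon_p(x)\psi_i(x_p)$ for all $x$;
* $A_p$ is a summand of $N_{p,i}$;
* $\psi_i$ and $\chi^{N_{p,i}}$ agree at $K_1,\dots,K_i$.

Start with $\psi_0=0$ and $N_{p,0}=A_p$.

At step $i$, the difference $\rho_p=\psi_{i-1}-\chi^{N_{p,i-1}}$ satisfies the relation (4), and it vanishes at all subgroups of order larger than $|K_i|$. So the virtual $\mathbb Q_pW_{K_i}$-character $\rho_p(K_i,-)$ vanishes on elements of order divisible by $p$. Any such character is that of a virtual projective $\mathbb Z_pW_{K_i}$-module [Se, §16.2].

The function $s\chi_{[G/K_i]}$ satisfies the relation (4) for every $p$, by (3) and the hypothesis on $s$. It vanishes at $K_1,\dots,K_{i-1}$, and at $K_i$ it is the regular character. Put
$$\psi_i=\psi_{i-1}+c\,m\,s\,\chi_{[G/K_i]}.$$
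There are finitely many $p$. So for a large integer $c$, every $(\psi_i-\chi^{N_{p,i-1}})(K_i,-)$ is the character of an actual projective module $\Pi_p$. Let $N_{p,i}$ be the sum of $N_{p,i-1}$ and the module given by Lemma 5.2 for $(K_i,\Pi_p)$. This completes the step.

Put $N_p=N_{p,r}$. The virtual character $\psi_r$ equals $\chi^{N_p}$ for every $p$. A virtual rational representation that becomes an actual one over $\mathbb Q_p$ is already an actual one. Choosing lattices, we obtain $V\in\mathcal P_{\mathbb Z'}$ with
$$\mathbb Q_p\otimes V\cong(N_p)_{U_p}\quad\text{for all }p .$$
Every $\Phi^HV$ is nonzero, since $A_p$ is a summand of $N_p$.

By the Morita lemma of §2, $V$ is a splitting of $\operatorname{End}(V)$, and $A'_p=\operatorname{End}_{A_p}(N_p)$ is Morita equivalent to $A_p$. This equivalence carries $U_p$ to $\mathbb Q_p\otimes V$. In particular $\mathbb Q_p\otimes A'_p\cong\mathbb Q_p\otimes\operatorname{End}(V)$. Patching $\operatorname{End}(V)$ with the $A_p'$ gives an Azumaya Green functor $A$ over $\mathbb Z$, and $(A,V)$ maps to the given family. ∎

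### The exact sequence

By (2), the kernel of the surjection $\prod E_p\to\prod\mathfrak D_p$ is $L\times\prod\Lambda_p$, with $L$ embedded diagonally. Indeed, if $|G|$ is odd then $L=1$. If $|G|$ is even, then $L\to L_2$ is an isomorphism and $\Lambda_2=1$.

The homomorphism $\varepsilon=(\varepsilon_p)$ agrees with $\partial$ on this kernel. So it induces
$$\theta:\prod_p\mathfrak D_p\to\operatorname{coker}\partial .$$
By Proposition 6.2, $E=\varepsilon^{-1}(\partial\Sigma)$. Hence the image of $\mathrm{Br}_{\mathbb Z}(G)=E/L$ in $\prod\mathfrak D_p$ is $\ker\theta$.

The kernel of $\mathrm{Br}_{\mathbb Z}(G)\to\prod\mathfrak D_p$ is $\{\lambda\in\prod\Lambda_p:\partial\lambda\in\partial\Sigma\}$. This is isomorphic to $\ker\partial$, because $\partial$ is injective on $\Sigma$. To see the injectivity, note that if $s(x)=s(x_p)$ for all $x$ and $p$, then $s(H,gH)=s(H\langle g\rangle,1)=1$.

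Now suppose that all elements of $G$ have prime power order. Given any family in $\prod E_p$, put $s(H,w)=\varepsilon_p(H,w)$ when $w$ is a $p$-element. Then $s\in\Sigma$ by Lemma 5.3. Also $\varepsilon_p=\partial_ps$, since both sides equal 1 when $w$ has order prime to $p$. So $E=\prod E_p$, which gives $\theta=0$ and $\ker\partial\cong\prod\Lambda_p$.

### The rank

We use three known facts about a $p$-group $S$.

* $D_{\bar{\mathbb F}_p}(S)$ is finitely generated [Pu].
* The relative syzygies, which are defined over $\mathbb F_p$, generate a subgroup of finite index [Bo2]. So $D_{\mathbb F_p}(S)$ has finite index in $D_{\bar{\mathbb F}_p}(S)$.
* Given a class and a noncyclic $Q\le S$, restrict to $Q$, deflate to the Frattini quotient, and take the coefficient of $[\Omega_1]$ in Dade's decomposition. This identifies $\mathbb Q\otimes D_{\bar{\mathbb F}_p}(S)$ with the space of conjugation-invariant rational functions on the noncyclic subgroups of $S$ [BT, §4].

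The last identification commutes with restriction and conjugation. So the rank of $D_{\mathbb F_p}(W)$ is the number of $W$-conjugacy classes of noncyclic $p$-subgroups.

The assignment $H\mapsto(O^p(H),H/O^p(H))$ is a bijection from subgroups of $G$ to pairs consisting of a $p$-perfect $J$ and a $p$-subgroup of $W_J$. It respects conjugacy. Since $\ker\partial$ and $\operatorname{coker}\partial$ are finite, finite generation and the rank formula follow. ∎

## 7. Proof of Theorem C

A separable ring that is free of finite rank over $\mathbb Z$ is a product of matrix rings over $\mathbb Z$. Indeed, its centre is finite étale, hence $\mathbb Z^r$ by Minkowski's theorem, and $\mathrm{Br}(\mathbb Z)=0$. This settles $P=1$, so assume $P\neq1$.

The only $p$-perfect subgroup of $P$ is $1$, and $\Lambda_p=1$. So Theorem D gives $\mathrm{Br}_{\mathbb Z}(P)\cong D_{\mathbb F_p}(P)$. Also $F(\mathbb Z_p\otimes A)=A(P/1)/p$, which is a product of matrix algebras over $\mathbb F_p$. By (∗), it remains to show that this invariant is injective on Morita classes and that it realizes every pair $(Q,d)$.

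**Injectivity.** Suppose that $A(P/1)/p$ and $B(P/1)/p$ are Morita equivalent in $\mathrm{perm}_{\mathbb F_p}(P)$. Theorem B gives an invertible bimodule $M_p$ over $\mathbb Z_p$.

Fix $H$, and let $Y$ be the $W_H$-set of matrix factors of $\Phi^HA$. The bimodule $\Phi^HM_p$ matches these factors equivariantly with those of $\Phi^HB$. Let $M_H$ be the invertible $(\Phi^HA,\Phi^HB)$-bimodule over $\mathbb Z$ with the same matching. Ignoring group actions, $\mathbb Z_p\otimes M_H\cong\Phi^HM_p$.

The obstruction to a compatible $W_H$-action on $M_H$ lies in $H^2(W_H,\{\pm1\}^Y)$. When it vanishes, such actions up to isomorphism form a torsor under $H^1(W_H,\{\pm1\}^Y)$. The same holds over $\mathbb Z_p$, with coefficients $(\mathbb Z_p^\times)^Y$.

For a $p$-group $Q$, the map $H^i(Q,\{\pm1\})\to H^i(Q,\mathbb Z_p^\times)$ is surjective for $i=1$ and injective for $i=2$. By Shapiro's lemma, $M_H$ therefore has an action for which $\mathbb Z_p\otimes M_H\cong\Phi^HM_p$ equivariantly.

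By Lemma 2.2(2), the $M_H[1/p]$ form an invertible bimodule over $\mathbb Z[1/p]$. Patching it with $M_p$ gives a Morita equivalence over $\mathbb Z$.

**Realization.** Given $(Q,d)$, choose an Azumaya Green functor $C$ for $Q$ over $\mathbb Z$ with class $d$. Induction sends $[X]$ to $[P\times_QX]$. The inclusion
$$P\times_Q(X\times X')\subseteq(P\times_QX)\times(P\times_QX')$$
gives a natural map $\iota:\operatorname{Ind}(M\otimes M')\to\operatorname{Ind}M\otimes\operatorname{Ind}M'$ with a retraction $\pi$. The map $\pi$ makes $\operatorname{Ind}$ lax monoidal. On $Q$-sets one sees directly that
$$(\pi\otimes1)(1\otimes\iota)=\iota\pi,\qquad(1\otimes\pi)(\iota\otimes1)=\iota\pi .$$
So if $\sigma$ is a bimodule section of the multiplication of $C$, then $\iota\circ\operatorname{Ind}\sigma$ is one for $\operatorname{Ind}C$. Thus $\operatorname{Ind}C$ is finite separable. Its value at $P/1$ is the product of the conjugates of $C(Q/1)$ indexed by $P/Q$, so it realizes $(Q,d)$. ∎

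## 8. Two examples

Recall that $D_{\mathbb F_2}(C_2)=0$. For odd $p$, $D_{\mathbb F_p}(C_p)=\mathbb Z/2$, generated by the augmentation ideal, which has dimension $p-1$.

**Morita equivalence is not a local property.** For $G=S_3$ we have $\mathfrak D_2=0$, $\mathfrak D_3=\mathbb Z/2$ and $\Lambda_3=\operatorname{Hom}(W_{C_3},\{\pm1\})=\mathbb Z/2$. By Theorem D, $\mathrm{Br}_{\mathbb Z}(S_3)$ has order 4. The nonzero element of $\Lambda_3$ gives a Green functor that is Morita equivalent to the Burnside functor over every $\mathbb Z_p$, but not over $\mathbb Z$.

**A reciprocity law.** For $G=C_{15}$, the groups $L_3$ and $L_5$ are trivial. So $E_p=\mathfrak D_p=(\mathbb Z/2)^2$ for $p=3,5$, and each $\varepsilon_p$ takes values $\pm1$.

Let $J$ be $p$-perfect and let $w\in W_J$ have order $p$. In the proof of Lemma 5.3, $\chi_0(J,-)$ is the character of a lattice whose endomorphism algebra has one-dimensional Brauer quotient at $\langle w\rangle$. Its reduction is therefore the sum of a free module and the indecomposable representative of the Dade class at $J$. Since $\chi_0(J,w)\equiv\chi_0(J,1)\pmod p$, we get $\varepsilon_p(J,w)=-1$ exactly when that Dade class is nonzero.

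Now let $w$ generate $G$. Character values at $w$ and $w_3$ are congruent modulo a prime above 5, so $\varepsilon_3(1,w)=\varepsilon_3(1,w_3)$. Likewise $\varepsilon_5(1,w)=\varepsilon_5(1,w_5)$. The function $s$ of Proposition 6.2 exists exactly when its two forced values at $(1,w)$ agree:
$$\varepsilon_3(1,w_3)\,\varepsilon_5(C_3,w)=\varepsilon_5(1,w_5)\,\varepsilon_3(C_5,w).$$
So four local Dade classes come from a Green functor over $\mathbb Z$ exactly when an even number of them are nonzero. Hence $\mathrm{Br}_{\mathbb Z}(C_{15})\cong(\mathbb Z/2)^3$.

## References

* [An] V. Angeltveit, *The Picard group of the category of $C_n$-equivariant stable homotopy theory*, arXiv:2109.04625.
* [Bo1] S. Bouc, *Green functors and $G$-sets*, Lecture Notes in Math. 1671, Springer, 1997.
* [Bo2] S. Bouc, *Tensor induction of relative syzygies*, J. reine angew. Math. 523 (2000).
* [Bo3] S. Bouc, *The Dade group of a $p$-group*, Invent. Math. 164 (2006).
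* [BT] S. Bouc, J. Thévenaz, *The group of endo-permutation modules*, Invent. Math. 139 (2000).
* [Co] O. Coşkun, *The Dade group of Mackey functors for $p$-groups*, arXiv:1609.04787.
* [Da] E. C. Dade, *Endo-permutation modules over $p$-groups I, II*, Ann. of Math. 107 and 108 (1978).
* [Dr] A. Dress, *A characterisation of solvable groups*, Math. Z. 110 (1969).
* [GRR] P. Gunnells, A. Rose, D. Rumynin, *Generalised Burnside rings, $G$-categories and module categories*, arXiv:1110.4722.
* [KS] J. Keyes, J. Sawdy, *Picard groups in equivariant algebra and stable homotopy theory*, arXiv:2512.16002.
* [LM] M. Linckelmann, N. Mazza, *The Dade group of a fusion system*, J. Group Theory 12 (2009).
* [NPR] N. Naumann, L. Pol, M. Ramzi, *Separable commutative algebras in equivariant homotopy theory*, arXiv:2411.06845.
* [Os] V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, Transform. Groups 8 (2003).
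* [PS] E. Panchadcharam, R. Street, *Mackey functors on compact closed categories*, J. Homotopy Relat. Struct. 2 (2007).
* [Pu] L. Puig, *Affirmative answer to a question of Feit*, J. Algebra 131 (1990).
* [Ra] M. Ramzi, *Separability in homotopical algebra*, preprint, 2023.
* [Ri] B. Richter, *Galois and separable extensions of Tambara functors*, arXiv:2607.04411.
* [Se] J.-P. Serre, *Linear representations of finite groups*, Springer, 1977.
* [Th] J. Thévenaz, *$G$-algebras and modular representation theory*, Oxford, 1995.
* [TW] J. Thévenaz, P. Webb, *The structure of Mackey functors*, Trans. Amer. Math. Soc. 347 (1995).
* [Ur] J.-M. Urfer, *Endo-$p$-permutation modules*, J. Algebra 316 (2007).
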